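\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm}
\usepackage{parskip, fullpage}

\newcommand\CA{{\mathcal A}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fp{{\mathfrak p}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBR{{\mathbb R}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\Fix{{\operatorname{Fix}}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Nonsingular invariants and restriction]
{Nonsingular invariants of Coxeter groups and a theorem of Douglass and
  R\"ohrle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $W$ be a finite Coxeter group, let $X$ be an intersection of its
  reflecting hyperplanes, and let $C$ be the group induced on $X$ by the
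  stabilizer of $X$. Douglass and R\"ohrle characterized, in terms of
  exponents, when every $C$-invariant polynomial on $X$ extends to a
  $W$-invariant polynomial. We give a short proof of their theorem by
  restricting invariants that have no critical point other than the origin.
  The proof needs no computer and no tables of normalizers or of restricted
  arrangements. It also shows that one of the two conditions in the theorem
  is redundant. For reducible $W$ the criterion has to be applied to each
  irreducible factor, as an example shows.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite Coxeter group acting on its complexified reflection
representation $V$, and let $X$ be an intersection of reflecting
hyperplanes. The elements of $W$ that map $X$ to itself induce a finite group
$C$ of linear transformations of $X$. A $W$-invariant polynomial on $V$
restricts to a $C$-invariant polynomial on $X$, and this gives a homomorphism
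$\rho\colon \BBC[V]^W\to \BBC[X]^C$. Douglass and R\"ohrle \cite{DR} showed
that the surjectivity of $\rho$ can be read off from exponents, and they used
this to describe the regular decomposition classes with normal closure in a
semisimple Lie algebra.

The purpose of this note is to give a short proof of their theorem. The idea
is to use homogeneous invariants with no critical point other than the
origin. This property survives restriction to every $X$, and it forces
invariants of the right degrees to be generators. One therefore never has to
know which subspace $X$ is being considered. What remains is to write down
such invariants on $V$, and power sums will do.

\section{Statement of the main result}\label{statement}

Write $V_\BBR$ for the real reflection representation of $W$, and extend a
$W$-invariant inner product on $V_\BBR$ to a bilinear form $(\ ,\ )$ on $V$.
Put $q(v)=(v,v)$. Let $\CA$ be the set of reflecting hyperplanes of $W$ in
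$V$. Its \emph{lattice} consists of all intersections of members of $\CA$,
including $V$. Fix $X$ in the lattice, and put $n=\dim V$ and $l=\dim X$. The
space $X$ is the complexification of $X_\BBR=X\cap V_\BBR$, so the form is
nondegenerate on $X$.

The group $C$ acts orthogonally on $X_\BBR$. Let $R$ be the subgroup generated
by the elements of $C$ that are reflections of $X$. We compare two
arrangements in $X$:
\begin{itemize}
\item $\CA(C)$, the set of reflecting hyperplanes of $R$;
\item $\CA^X=\{\,H\cap X\mid H\in\CA,\ X\not\subseteq H\,\}$.
\end{itemize}

We use the following textbook facts about a finite real reflection group
$G$, which is allowed to have non-zero fixed vectors.
\begin{enumerate}
\item[(F1)] $G$ is transitive on its chambers, and a closed chamber meets each
  real orbit in exactly one point. The pointwise stabilizer of a subspace is
  generated by reflections, so the fixed space of an element of $G$ is an
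  intersection of reflecting hyperplanes \cite[\S1.12]{Hum}.
\item[(F2)] The invariants of $G$ form a polynomial algebra on homogeneous
  \emph{basic invariants}. Their degrees form a multiset $\deg(G)$ that depends
  only on $G$. The multiplicity of $1$ in $\deg(G)$ is the dimension of the
  fixed space of $G$ \cite[\S\S3.5, 3.7]{Hum}.
\item[(F3)] The irreducible groups and their degrees are those in
  Table~\ref{degrees}. The ones that preserve a lattice are the Weyl groups, of
  types $A$, $B$, $D$, $E$, $F_4$, and $G_2=I_2(6)$
  \cite[Ch.~2 and \S3.7]{Hum}.
\item[(F4)] The arrangement of $G$ is free, and its exponents are the numbers
  $d-1$ for $d$ in $\deg(G)$ \cite[Theorem 6.60]{OT}.
\end{enumerate}
Thus $\exp(\CA)$ and $\exp(\CA(C))$ are obtained from $\deg(W)$ and $\deg(R)$
by subtracting $1$. The arrangement $\CA^X$ is also free \cite{OT2}. This gives
a meaning to $\exp(\CA^X)$ in the statement below, but it is not used in the
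proof. All inclusions between lists of exponents or degrees are inclusions of
multisets.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l||l|l}
  $A_n$ & $2,3,\dots,n+1$ & $F_4$ & $2,6,8,12$\\
  $B_n$ $(n\geq2)$ & $2,4,\dots,2n$ & $E_6$ & $2,5,6,8,9,12$\\
  $D_n$ $(n\geq4)$ & $2,4,\dots,2n-2,\ n$ & $E_7$ & $2,6,8,10,12,14,18$\\
  $I_2(m)$ & $2,m$ & $E_8$ & $2,8,12,14,18,20,24,30$\\
  $H_3$ & $2,6,10$ & $H_4$ & $2,12,20,30$
\end{tabular}
\medskip
\caption{Degrees of the irreducible finite Coxeter groups.}\label{degrees}
\end{table}

If $W=W_1\times\dots\times W_m$ is the decomposition into irreducible factors
and $V=V_1\oplus\dots\oplus V_m$ accordingly, then $X$ is the direct sum of the
subspaces $X_i=X\cap V_i$, and $X_i$ is in the lattice of $W_i$.

\begin{theorem}\label{main}
  Let $W$ be a finite Coxeter group and let $X$ be in the lattice of $\CA$.
  Consider the following conditions.
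  \begin{enumerate}
  \item[(a)] The map $\rho\colon \BBC[V]^W\to\BBC[X]^C$ is surjective.
  \item[(b)] $\exp(\CA(C))=\exp(\CA^X)\subseteq\exp(\CA)$.
  \item[(c)] $\exp(\CA(C))\subseteq\exp(\CA)$.
  \end{enumerate}
  Then \textup{(a)} implies \textup{(b)}, and \textup{(b)} implies
  \textup{(c)}. If $W$ is irreducible, the three conditions are equivalent. In
  general, \textup{(a)} holds if and only if \textup{(b)}, or equivalently
  \textup{(c)}, holds for every pair $(W_i,X_i)$.
\end{theorem}

The equivalence of (a) and (b) is the theorem of Douglass and R\"ohrle. In
\cite[\S2]{DR} it is stated without mention of irreducible factors, and the
proof passes at once to the irreducible case. The factor-by-factor reading
given above is the one that their proof establishes, and it cannot be
improved: for a product, an exponent needed by one factor may be supplied by
another.

\begin{example}\label{product}
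  Let $W_1$ be of type $F_4$, with roots $\pm e_i$, $\pm e_i\pm e_j$, and
  $\frac12(\pm1,\pm1,\pm1,\pm1)$, and let $X_1$ be the plane $x_3=x_4=0$. The
  restricted arrangement consists of the four lines $x_1=0$, $x_2=0$, and
  $x_1=\pm x_2$. The reflections in the roots $e_1$, $e_2$, and $e_1\pm e_2$
  preserve $X_1$ and induce the reflections in these lines. By
  Lemma~\ref{arr} below, the group induced on $X_1$ is of type $B_2$. Now take
  $W=W_1\times W_2$ with $W_2$ of type $B_2$, and $X=X_1\oplus 0$. Then
  \[
  \exp(\CA(C))=\exp(\CA^X)=\{1,3\}\subseteq\{1,5,7,11,1,3\}=\exp(\CA).
  \]
  But $4$ is not a degree of $W_1$, so every quartic in the image of $\rho$ is a
  multiple of $(x_1^2+x_2^2)^2$. Hence the $C$-invariant $x_1^4+x_2^4$ is not in
  the image.
\end{example}

In \S\ref{forward} we show that (a) implies (b), by an argument that is the same
for all $W$. That (b) implies (c) is trivial. In \S\ref{converse} we show that
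(c) implies (a) for irreducible $W$. That argument does distinguish types, but
the only classification it uses is (F3).

The question goes back to Richardson \cite{Ri}, who settled it for the
classical Weyl groups. Broer \cite{Br} took up the exceptional Weyl groups.
The proof in \cite{DR} uses Howlett's determination of the groups $C$
\cite{Ho} in both directions. For the converse it also uses the exponents of
the arrangements $\CA^X$ found by Orlik and Solomon \cite{OS} to list all pairs
$(W,X)$ that satisfy (b), and it settles six of these by computer. Amend,
Berardinelli, Douglass, and R\"ohrle \cite{ABDR} extended the theorem to unitary
reflection groups and gave a second proof. They show uniformly, by means of
ramification, that (a) implies $\CA(C)=\CA^X$. For the equality $C=R$ and for
the converse they classify the pairs $(W,X)$, with tables of computations for
the exceptional groups. They also note that, for unitary groups, the inclusion
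of exponents alone does not suffice. The proof below uses no result from any
of these papers. Ideas taken from them are credited where they occur.

The application to Lie algebras is made as in \cite{DR}. Let $V$ be a Cartan
subalgebra of a simple complex Lie algebra $\fg$, with Weyl group $W$. Let $Y$
be the closure of the set of elements of $\fg$ whose semisimple part is
conjugate to an element of $X$. When $C=R$, Richardson \cite[Theorem B]{Ri}
proved that $Y$ is normal and Cohen--Macaulay exactly when $\rho$ is
surjective. By Theorem~\ref{main}, this is then the case exactly when
$\deg(C)\subseteq\deg(W)$.

\section{A preliminary result}\label{forward}

The following proposition, together with (F4), shows that (a) implies (b).

\begin{proposition}\label{necessary}
  If $\rho$ is surjective, then $\CA(C)=\CA^X$, $C=R$, and
  $\deg(R)\subseteq\deg(W)$.
\end{proposition}

We need two lemmas. The first is a form of the observation of Denef and Loeser
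\cite{DL} that is used in \cite[\S3]{DR}. Gradients on $V$ and on $X$ are taken
with respect to $(\ ,\ )$.

\begin{lemma}\label{grad}
  Let $f\in\BBC[V]^W$. If $x$ lies in a subspace $K$ in the lattice of $\CA$,
  then $\nabla f(x)\in K$. In particular, $\nabla(f|_X)(x)=\nabla f(x)$ for all
  $x\in X$.
\end{lemma}

\begin{proof}
  If a reflection $s\in W$ fixes $x$, then
  $s\nabla f(x)=\nabla f(sx)=\nabla f(x)$. So $\nabla f(x)$ lies in every member
  of $\CA$ that contains $x$. For $x\in X$, the vector $\nabla f(x)$ thus lies in
  $X$, and it represents the differential of $f|_X$ at $x$.
\end{proof}

The first half of the next lemma is proved as in \cite[\S3]{DR}. The second half
is a standard argument with chambers.

\begin{lemma}\label{arr}
  We always have $\CA(C)\subseteq\CA^X$. If equality holds, then $C=R$.
\end{lemma}

\begin{proof}
  Let $w\in W$ induce a reflection of $X$ with fixed hyperplane $K$. By (F1),
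  $\Fix(w)$ is an intersection of members of $\CA$. They all contain $K$, and
  one of them, say $H$, does not contain $X$. So $K=H\cap X\in\CA^X$.

  Assume equality. Let $c\in C$, and let $D\subseteq X_\BBR$ be a chamber of
  $\CA^X$. Since $C$ permutes these chambers and $R$ is transitive on them, there
  is $r\in R$ with $rc(D)=D$. Each root of $W$ has constant sign (positive,
  negative, or zero) on $D$, so $D$ lies in a closed chamber of $W$. As $rc$ is
  induced by an element of $W$, it fixes $D$ pointwise by (F1). Since $D$ spans
  $X$, we get $c=r^{-1}\in R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{necessary}]
  Suppose that some $K\in\CA^X$ is not in $\CA(C)$. Then no element $c\neq1$ of
  $C$ fixes $K$ pointwise, so some $x\in K$ has trivial stabilizer in $C$. Choose
  $\xi\in X\setminus K$, and choose $u\in\BBC[X]$ with $u(x)=1$ and $u(cx)=0$ for
  all $c\ne1$. The polynomial $g(y)=(\xi,y-x)\,u(y)^2$ has gradient $\xi$ at $x$
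  and gradient $0$ at the other points of the orbit of $x$. Hence the invariant
  $\sum_{c\in C}g\circ c$ has gradient $\xi$ at $x$. But by Lemma~\ref{grad}, the
  gradient at $x$ of any element of the image of $\rho$ lies in $K$. This
  contradicts surjectivity.

  By Lemma~\ref{arr} we now have $\CA(C)=\CA^X$ and $C=R$. Let $I$ and $J$ be the
  ideals of $\BBC[V]^W$ and $\BBC[X]^R$ generated by the homogeneous elements of
  positive degree. Then $\rho$ induces a graded surjection $I/I^2\to J/J^2$. By
  (F2), the dimensions of these spaces in degree $d$ are the multiplicities of
  $d$ in $\deg(W)$ and in $\deg(R)$. So $\deg(R)\subseteq\deg(W)$.
\end{proof}

\section{Completion of the proof of Theorem \ref{main}}\label{converse}

Call a homogeneous polynomial $f$ of positive degree \emph{nonsingular} if
$\nabla f(v)\neq0$ for all $v\ne0$. Examples are $q$ on $V$ and the power sums
$x_1^d+\dots+x_m^d$ on $\BBC^m$, for $d\geq1$.

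The next proposition is the main step. Like Lemma~\ref{grad}, it remains valid,
with the same proof, when $W$ has non-zero fixed vectors in $V$.

\begin{proposition}\label{criterion}
  Assume that the degrees $d_1<\dots<d_l$ of $R$ are distinct, and that for
  each $i$ there is a nonsingular $f_i\in\BBC[V]^W$ of degree $d_i$. Then $\rho$
  is surjective.
\end{proposition}

\begin{proof}
  We may assume $l\geq1$. Let $p_1,\dots,p_l$ be basic invariants of $R$, with
  $\deg p_i=d_i$. Since $\dim X=l$, the $l-1$ homogeneous polynomials
  $p_1,\dots,p_{l-1}$ have a common zero $v\neq0$ in $X$. Because the degrees are
  distinct, we can write
  \[
  \rho(f_i)=c_i\,p_i+P_i(p_1,\dots,p_{i-1}),
  \]
  where $c_i\in\BBC$ and $P_i$ has no constant or linear term. Each monomial in
  $P_i(p_1,\dots,p_{i-1})$ has at least two factors that vanish at $v$, so its
  gradient vanishes at $v$. By Lemma~\ref{grad},
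  \[
  c_i\,\nabla p_i(v)=\nabla f_i(v)\neq0.
  \]
  Hence $c_i\ne0$ for every $i$. By induction on $i$, the image of $\rho$ contains
  every $p_i$. It therefore contains $\BBC[X]^R\supseteq\BBC[X]^C$.
\end{proof}

The use of a common zero of all basic invariants but one, here and in type $H$
below, is borrowed from Springer's theory of regular elements \cite{Sp}.

For the exceptional Weyl groups we use power sums of roots. These are the
polynomials whose restrictions are tested by computer in \cite[\S4]{DR}. A
congruence shows that they are nonsingular in the degrees we need.

\begin{lemma}\label{frobenius}
  Let $\Phi\subseteq V_\BBR$ be a root system of type $F_4$, $E_6$, or $E_7$, and
  let $p\geq5$ be a prime. Then the invariant
  $f(v)=\sum_{\alpha\in\Phi}(\alpha,v)^{p+1}$ is nonsingular.
\end{lemma}

\begin{proof}
  Scale the form so that the shortest roots have $(\alpha,\alpha)=2$. Then
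  $(\alpha,\beta)\in\BBZ$ for all $\alpha,\beta\in\Phi$. By Schur's lemma there is
  a scalar $\kappa$ with
  \begin{equation}\label{schur}
    \sum_{\alpha\in\Phi}(\alpha,v)\,\alpha=\kappa v\qquad\text{for all $v\in V$.}
  \end{equation}
  Taking traces gives $n\kappa=\sum_\alpha(\alpha,\alpha)$. So $\kappa$ is $36$,
  $24$, $36$ in the three cases, and it is prime to $p$.

  Suppose that $\nabla f(v)=(p+1)\sum_\alpha(\alpha,v)^p\alpha$ vanishes for some
  $v\neq0$. In a basis of simple roots this is a system of equations with
  integer coefficients. By the Nullstellensatz we may therefore assume that the
  coordinates of $v$ lie in a number field. Let $\fp$ be a prime of this field
  above $p$, and choose $\beta\in\Phi$ so that $(\beta,v)$ has the least
  $\fp$-adic valuation. After dividing $v$ by $(\beta,v)$, all the numbers
  $(\alpha,v)$ are $\fp$-integral and $(\beta,v)=1$. Now \eqref{schur} and
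  Fermat's little theorem give
  \[
  \kappa^p=\Bigl(\sum_{\alpha\in\Phi}(\alpha,v)(\alpha,\beta)\Bigr)^p
  \equiv\sum_{\alpha\in\Phi}(\alpha,v)^p(\alpha,\beta)=0\pmod{\fp}.
  \]
  This is impossible, since $p$ does not divide $\kappa$.
\end{proof}

Lemma~\ref{frobenius} is an analogue of Haiman's construction, for symmetric
groups, of equivariant maps of prime degree that vanish only at the origin
\cite[Proposition 2.5.4]{Ha}. For Weyl groups, such maps are known to exist in
every degree prime to the Coxeter number, by the theory of rational Cherednik
algebras; see \cite{SW} for references and a classification. We do not use
these results.

Now let $W$ be irreducible and assume (c), that is,
$\deg(R)\subseteq\deg(W)$. We show that $\rho$ is surjective. This is clear if
$X=0$ or $X=V$, so assume $0<l<n$. The multiset $\deg(W)$ does not contain $1$,
and it contains $2$ only once. Hence $R$ fixes no non-zero vector of $X$ and is
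irreducible, of rank $l$. If $l=1$, then $\deg(R)=\{2\}$ and
Proposition~\ref{criterion} applies with $f_1=q$. So we may assume that
\[
2\leq l<n.
\]
In particular, $W$ is not dihedral. If $W$ is a Weyl group with root system
$\Phi$, then $R$ preserves $\BBZ\Phi\cap X$. This is a lattice in $X_\BBR$ of full
rank, because $X$ is defined by rational equations. So in this case $R$ is a
Weyl group as well.

\subsubsection*{Type $A_n$}
Let $W$ permute the coordinates of $\BBC^{n+1}=V\oplus L$, where $L$ is the fixed
line, and put $X'=X\oplus L$. The group induced on $X'$ is $C$, acting trivially
on $L$. The degrees of $R$ on $X'$ are $1$ and the members of
$\deg(R)\subseteq\{2,\dots,n+1\}$, so they are distinct. The power sums are
nonsingular invariants of every positive degree. By
Proposition~\ref{criterion}, the map $\BBC[V\oplus L]^W\to\BBC[X']^C$ is
surjective. Given an element of $\BBC[X]^C$, pull it back along the projection
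$X'\to X$, extend it to an invariant on $V\oplus L$, and restrict to $V$. The
result is a preimage under $\rho$.

\subsubsection*{Types $B_n$ and $D_n$}
Here $W$ acts on $\BBC^n$ by signed permutations, so the power sums of even
degree are nonsingular invariants. By Proposition~\ref{criterion}, it is enough
that the degrees of $R$ be even and distinct. In type $B_n$ this holds because
it holds for $W$. In type $D_n$, the only degree of $W$ that is odd or repeated
is $n$. If the Weyl group $R$ had an odd or repeated degree, it would be of type
$A_l$, $D_l$, or $E_6$. Then $3$, or $l$, or both $5$ and $9$, respectively, would
be odd or repeated degrees of $W$. This is impossible, since $n\geq4$ and $n>l$.

\subsubsection*{Types $F_4$, $E_6$, $E_7$, and $E_8$}
Neither $3$ nor $4$ is a degree of $W$, so the Weyl group $R$ is of type $G_2$,
$F_4$, $E_6$, or $E_7$. Each of these has $6$ as a degree, so $W$ is not of type
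$E_8$. Since $l<n$ and $5$ is not a degree of $E_7$, it follows that $R$ is of
type $G_2$ or $F_4$. Its degrees are then distinct members of $\{2,6,8,12\}$. The
form $q$ and Lemma~\ref{frobenius}, with $p=5,7,11$, provide nonsingular
invariants of these degrees. So Proposition~\ref{criterion} applies.

\subsubsection*{Types $H_3$ and $H_4$}
Every irreducible group of rank three has $4$ or $6$ as a degree, and $H_4$ has
neither. So $l=2$. Let $p_1=\rho(q)$ and $p_2$ be basic invariants of $R$, and put
$k=\deg p_2>2$. Choose $v\neq0$ in $X$ with $p_1(v)=0$. Invariants separate
orbits, so some basic invariant $f$ of $W$ does not vanish at $v$. Written as a
polynomial in $p_1$ and $p_2$, the restriction $\rho(f)$ must then contain a term
$c\,p_2^j$ with $c\neq0$. Thus $k$ and $jk$ are both degrees of $W$. No member of
$\{6,10\}$ or of $\{12,20,30\}$ divides another member of the same set, so $j=1$.
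Hence $\rho(f)\in c\,p_2+\BBC[p_1]$, and the image of $\rho$ contains
$\BBC[p_1,p_2]=\BBC[X]^R\supseteq\BBC[X]^C$.

\medskip

This proves that (a), (b), and (c) are equivalent when $W$ is irreducible.
Finally, for arbitrary $W$, the group $C$ is the product of the groups $C_i$
attached to the pairs $(W_i,X_i)$, and $\rho$ is the tensor product of the maps
$\BBC[V_i]^{W_i}\to\BBC[X_i]^{C_i}$. So $\rho$ is surjective if and only if each
of these maps is. The last assertion of Theorem~\ref{main} follows from the
irreducible case. \qed

\end{document}
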